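# A short proof of the Huang–Lian–Lu theorems on random Anosov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lian and Lu proved four main theorems for skew products that are Anosov and topologically mixing on fibers: density of random periodic points, existence of random horseshoes of almost full entropy, density of random periodic measures, and a random Livšic theorem. We give a short, self-contained proof of all four. It uses no invariant manifolds, no measurable selection theorem, no ergodic theorem and no dense orbit. It needs only $C^1$ fiber maps.

## 1. The theorem

Let $M$ be a compact connected Riemannian manifold without boundary, with distance $d$. Let $\theta$ be a homeomorphism of a compact metric space $\Omega$, and let $\omega\mapsto f_\omega$ be a continuous map $\Omega\to\mathrm{Diff}^1(M)$. Put $\phi(x,\omega)=(f_\omega x,\theta\omega)$, and write $\phi^n(x,\omega)=(f^n_\omega x,\theta^n\omega)$. We assume the following throughout.

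- **(H1) Anosov on fibers.** There is a continuous invariant splitting $T_xM=E^s_{(x,\omega)}\oplus E^u_{(x,\omega)}$ into nonzero subspaces, and a constant $\lambda_0>0$, such that $|Df_\omega v|\le e^{-\lambda_0}|v|$ on $E^s$ and $|Df_\omega v|\ge e^{\lambda_0}|v|$ on $E^u$.
- **(H2) Mixing on fibers.** For nonempty open $U,V\subset M$ there is $N$ such that $f^n_\omega(U)\cap V\neq\emptyset$ for all $n\ge N$ and all $\omega$.

**Random points.** Let $X=L^\infty(\Omega,M)$ be the set of Borel maps $\Omega\to M$, with metric $d_\infty(g,g')=\sup_\omega d(g(\omega),g'(\omega))$. The skew product induces a bijection $T$ of $X$ satisfying
$$(T^ng)(\theta^n\omega)=f^n_\omega\, g(\omega)\qquad(n\in\mathbb Z).$$
Let $L\ge1$ be a common Lipschitz constant of the maps $f_\omega$. Then $T$ is also $L$-Lipschitz. A *random periodic point of period $n$* is a point $p\in X$ with $T^np=p$.

**Entropy.** Put $d^\omega_n(x,y)=\max_{0\le i<n}d(f^i_\omega x,f^i_\omega y)$. Let $s_n(\omega,\varepsilon)$ be the largest cardinality of a set that is *$\varepsilon$-separated* for $d^\omega_n$, meaning that distinct points are at distance $>\varepsilon$. Define
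$$h(\omega)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(\omega,\varepsilon),\qquad \underline h=\inf_\omega h(\omega),\qquad \overline h=\sup_\omega h(\omega).$$

**Horseshoes.** Let $\sigma$ be the left shift on $\Sigma_k=\{1,\dots,k\}^{\mathbb Z}$. Put
$$\underline d(g,g')=\inf_{\omega\in\Omega} d(g(\omega),g'(\omega)),\qquad \overline d(g,g')=\sup_{\emptyset\ne O\text{ open}}\ \inf_{\omega\in O}d(g(\omega),g'(\omega)).$$
A *full random horseshoe* of $\phi^N$ with $k\ge2$ symbols is a continuous embedding $\Psi:\Sigma_k\to X$ with two properties:

- $T^N\Psi=\Psi\sigma$.
- There is $\Delta>0$ such that, whenever $a_l\ne b_l$, we have $\overline d(T^{iN}\Psi(a),T^{iN}\Psi(b))>\Delta$ for some $i$ between $0$ and $l$ inclusive.

The horseshoe is *strong* if the second property holds with $\underline d$ in place of $\overline d$.

**Measures.** Fix a $\theta$-invariant Borel probability $\mathbb P$, not necessarily ergodic. Let $\mu_g$ be its image under $\omega\mapsto(g(\omega),\omega)$. Invariance of $\mathbb P$ gives $\phi_*\mu_g=\mu_{Tg}$. So if $T^np=p$, the measure $\frac1n\sum_{i=0}^{n-1}\mu_{T^ip}$ is $\phi$-invariant with marginal $\mathbb P$. Such measures are called *random periodic*.

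A *test function* is a function $H(x,\omega)$ that is continuous in $x$, Borel in $\omega$, and satisfies $\int\max_x|H(x,\omega)|\,d\mathbb P<\infty$. Integration of test functions generates the *narrow topology* on probability measures with marginal $\mathbb P$. Continuous functions are test functions, so narrow density implies weak* density. We write
$$\tilde H(g)=\int H\,d\mu_g=\int H(g(\omega),\omega)\,d\mathbb P.$$

**Theorem** (Theorems A–D of [1]). *Assume (H1) and (H2).*

**(A)** *For every $\varepsilon>0$ there is $N$ such that, for all $g\in X$ and $n\ge N$, some random periodic point $p$ of period $n$ satisfies $d_\infty(p,g)\le\varepsilon$.*

**(B)** *We have $0<\underline h\le\overline h<\infty$. For every $\gamma>0$:*

- *(a) some $\phi^N$ has a strong full random horseshoe with $k$ symbols, where $\frac1N\log k\ge\underline h-\gamma$;*
- *(b) some $\phi^N$ has a full random horseshoe with $k$ symbols, where $\frac1N\log k\ge\overline h-\gamma$.*

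**(C)** *Random periodic measures are narrowly dense among the $\phi$-invariant probability measures with marginal $\mathbb P$.*

**(D)** *Let $0<\alpha\le1$. Let $\Phi(x,\omega)$ be real-valued and measurable in $\omega$, with $\int\|\Phi(\cdot,\omega)\|_{C^{0,\alpha}}\,d\mathbb P<\infty$. Suppose that $\int\Phi\,d\mu=0$ for every random periodic measure $\mu$. Then $\tilde\Phi=U\circ T-U$ for an $\alpha$-Hölder function $U:X\to\mathbb R$. Every continuous solution differs from $U$ by a constant.*

## 2. Previous work and what is new

The theorem is due to Huang, Lian and Lu [1], for $C^2$ fiber maps. Their proof imports invariant manifolds and shadowing from work of Gundlach and Kifer. Liu and Liu [3] later established fiber specification for these systems, and Liu, Zhou and Zhou [4] applied it to large deviations. Both papers rely on the hyperbolic preliminaries of Huang, Lian and Lu.

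I know of no simpler proof of (A)–(D) than the one in [1]. The comparison below is with that text; I have not consulted the authors' later journal article [2].

What is new here is the proof. The largest changes are in (C) and (D).

| Part | Proof in [1] | Proof here |
|---|---|---|
| Hyperbolicity | Invariant manifolds, local product structure, a cited shadowing lemma, graph transforms | One contraction inequality, proved below |
| Measurability | A Borel selection theorem and fine partitions of $\Omega$ | Take the first suitable point of a dense sequence |
| (A), (B) | Four pseudo-orbit constructions, one tracking return times in $\Omega$ | One coding lemma and a count of separated sets |
| (C) | Birkhoff's theorem and ergodic decomposition | Separation of convex sets in $\mathbb R^q$ |
| (D) | An orbit whose closure contains $C(\Omega,M)$, an absolute continuity estimate, extension by Lusin's theorem | A Birkhoff sum is a Hölder function of its two endpoints |

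The argument for (C) in [1, §6] treats one test function at a time and uses Birkhoff's theorem in the form valid for ergodic measures. The argument here has neither restriction.

Several ingredients are classical or borrowed.

- Shadowing by contraction in a sequence space is standard; see [5, §18.1].
- Gluing orbit segments goes back to Bowen [6], and its use for periodic measures to Sigmund [7].
- Working with $(X,T)$, and the statement of Lemma 2, come from [1]. So do the ideas in (B) of fixing one scale and concatenating blocks of bounded length.
- Coudène and Schapira [8] mention a different Hahn–Banach route to periodic measures, through a Livšic theorem.
- Estimate (7) is Livšic's closing argument [9]. The two-point function in §6 is modeled on the Mañé potential and Peierls barrier of ergodic optimization [10].

No result from these sources is assumed below.

## 3. Three lemmas

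A *$\delta$-pseudo-orbit* is a sequence $(g_i)_{i\in\mathbb Z}$ in $X$ with $d_\infty(Tg_i,g_{i+1})\le\delta$ for all $i$.

**Lemma 1.** *There are $\lambda\in(0,1)$, $C\ge1$ and $0<r<\operatorname{diam}M$ such that the following hold, with $\delta_0=r/(2C)$.*

*(i) If $d_i=d(f^i_\omega x,f^i_\omega y)\le r$ for $0\le i\le n$, then*
$$d_i\le C\lambda^{\min(i,n-i)}\max(d_0,d_n)\qquad(0\le i\le n).$$
*The same statement holds for $d_i=d_\infty(T^ig,T^ig')$.*

*(ii) If $0<\delta\le\delta_0$, every $\delta$-pseudo-orbit $(g_i)$ has a unique shadow, that is, a point $p\in X$ with $d_\infty(T^ip,g_i)\le C\delta$ for all $i$.*

By uniqueness, shifting a pseudo-orbit by $n$ replaces its shadow $p$ by $T^np$. In particular, an $n$-periodic pseudo-orbit has an $n$-periodic shadow.

*Proof.* Fix $\lambda\in(e^{-\lambda_0},1)$. We use the norm $\|v\|=\max(|v^s|,|v^u|)$, which is uniformly equivalent to the Riemannian norm by compactness.

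Consider $\omega\in\Omega$ and points $x_i\in M$ whose jumps $d(f_{\theta^i\omega}x_i,x_{i+1})$ are at most $\rho$. Give $T_{x_i}M$ the splitting at $(x_i,\theta^i\omega)$. If $\rho>0$ is small, the maps
$$F_i=\exp_{x_{i+1}}^{-1}\circ f_{\theta^i\omega}\circ\exp_{x_i}$$
are defined for $\|v\|\le\rho$, and the block $A_i:E^u\to E^u$ of $DF_i(0)$ has a uniformly bounded inverse. For sequences $v_i\in T_{x_i}M$ with $\|v_i\|\le\rho$, put
$$\Gamma(v)_i=F_{i-1}(v_{i-1})^s+v_i^u+A_i^{-1}\big(v_{i+1}-F_i(v_i)\big)^u .$$
Comparing stable and unstable components, we see that $\Gamma(v)=v$ if and only if $v_{i+1}=F_i(v_i)$ for all $i$. This says that $(\exp_{x_i}v_i,\theta^i\omega)$ is an orbit of $\phi$.

When the jumps vanish, the derivative of $\Gamma(v)_i$ at $v=0$ is
$$(w_{i-1},w_i,w_{i+1})\longmapsto Df_{\theta^{i-1}\omega}\,w^s_{i-1}+(Df_{\theta^i\omega})^{-1}w^u_{i+1}.$$
By (H1), it has norm at most $e^{-\lambda_0}$ for the maximum norm on triples. In general, the derivative depends continuously on $\theta^i\omega$ and on $(x_j,v_j)_{|j-i|\le1}$. By compactness we can therefore fix $\rho$, independently of $\omega$ and $(x_i)$, so that its norm is always at most $\lambda$. The mean value inequality gives
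$$\|\Gamma(v)_i-\Gamma(w)_i\|\le\lambda\max_{|j-i|\le1}\|v_j-w_j\|.\tag{1}$$
Both parts follow from (1). The constant $C$ obtained below does not depend on $r$, which we choose last and sufficiently small.

(i) Take $x_i=f^i_\omega x$, and $v_i=\exp_{x_i}^{-1}(f^i_\omega y)$ for $0\le i\le n$. Then $\Gamma(0)=0$, and $\Gamma(v)_i=v_i$ for $0<i<n$. So
$$\|v_i\|\le\lambda\max_{|j-i|\le1}\|v_j\|\qquad(0<i<n).$$
Hence the largest $\|v_i\|$ occurs at $i=0$ or $i=n$. Applying the inequality $\min(i,n-i)$ times gives
$$\|v_i\|\le\lambda^{\min(i,n-i)}\max(\|v_0\|,\|v_n\|).$$
Equivalence of norms proves the claim in $M$. Taking suprema over $\omega$ proves it in $X$.

(ii) For each $\omega$ take $x_i=g_i(\theta^i\omega)$. The jumps are at most $\delta$, so $\sup_i\|\Gamma(0)_i\|\le C_0\delta$ for a uniform constant $C_0$. For small $r$, both $\delta$ and $C_0\delta/(1-\lambda)$ are at most $\rho$. By (1), $\Gamma$ then maps the ball
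$$\sup_i\|v_i\|\le C_0\delta/(1-\lambda)$$
into itself and contracts it. Let $v=\lim_n\Gamma^n(0)$ be its fixed point, and put $p(\omega)=\exp_{x_0}v_0$.

Each $\Gamma^n(0)_0$ is a continuous function of $\omega$ and finitely many of the $x_i$, so it is Borel in $\omega$. Thus $p\in X$, and $p$ is a shadow. Two shadows stay within $2C\delta\le r$ of each other at all times. By (i) on the time interval $[-n,n]$, their distance is at most $C\lambda^nr$ for every $n$, so they coincide. ∎

All our measurable choices use the following observation.

**First-point rule.** *Let $Y$ be a separable metric space, and let $W_\omega\subset Y$ be nonempty open sets. Suppose that $\{\omega:y\in W_\omega\}$ is Borel for every $y$. Then there is a Borel map $g:\Omega\to Y$ with $g(\omega)\in W_\omega$ for all $\omega$.*

Indeed, fix a dense sequence in $Y$, and let $g(\omega)$ be its first term lying in $W_\omega$.

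**Lemma 2.** *For every $\delta>0$ there is $m\ge1$ such that, for all $g,g'\in X$, some $u\in X$ satisfies $d_\infty(u,g)\le\delta$ and $d_\infty(T^mu,g')\le\delta$.*

*Proof.* Cover $M$ by finitely many nonempty open sets of diameter $<\delta$. By (H2), one time $m$ works for all pairs of these sets. So the open set
$$W_\omega=\{x:\ d(x,g(\omega))<\delta,\ \ d(f^m_\omega x,g'(\theta^m\omega))<\delta\}$$
is nonempty for every $\omega$. Apply the first-point rule. ∎

**Lemma 3 (coding).** *For every $\varepsilon>0$ there is $m=m(\varepsilon)\ge1$ with the following property. Given $k\ge1$, points $g_1,\dots,g_k\in X$ and lengths $n_1,\dots,n_k\ge1$, there is a continuous map $\Psi:\Sigma_k\to X$ such that, whenever $a_0=j$,*
$$\Psi(\sigma a)=T^{n_j+m}\Psi(a),\qquad d_\infty(T^i\Psi(a),T^ig_j)\le\varepsilon\quad(0\le i<n_j).$$

*Proof.* Put $\delta=\min(\delta_0,\varepsilon/C)$ and take $m$ from Lemma 2. For each pair $(j,j')$, choose $u=u_{jj'}$ within $\delta$ of $T^{n_j}g_j$, with $T^mu$ within $\delta$ of $g_{j'}$. Form the block
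$$B_{jj'}=(g_j,\,Tg_j,\dots,T^{n_j-1}g_j,\ u,\,Tu,\dots,T^{m-1}u).$$
For $a\in\Sigma_k$, concatenate the blocks $B_{a_la_{l+1}}$, $l\in\mathbb Z$, with $B_{a_0a_1}$ starting at time $0$. This is a $\delta$-pseudo-orbit. Let $\Psi(a)$ be its shadow.

The required inequality holds because $C\delta\le\varepsilon$. The required identity follows from uniqueness of shadows. If $a_l=b_l$ for $|l|\le t+1$, the two pseudo-orbits agree at times $|i|\le t$. Lemma 1(i) then gives $d_\infty(\Psi(a),\Psi(b))\le C\lambda^tr$, so $\Psi$ is continuous. ∎

## 4. Periodic points and horseshoes

### Proof of (A)

For $n>m=m(\varepsilon)$, apply Lemma 3 with $k=1$, $g_1=g$ and $n_1=n-m$. The single point $p$ in the image of $\Psi$ satisfies $T^np=p$ and $d_\infty(p,g)\le\varepsilon$. ∎

### Proof of (B)

Put $m=m(r/3)$ and $s_n(\omega)=s_n(\omega,r)$. Separation is an open condition, so every set $\{\omega:s_n(\omega)\ge k\}$ is open.

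**Step 1. Separated sets give horseshoes.** *Let $k\ge2$, and suppose that $O=\{\omega:s_n(\omega)\ge k\}$ is nonempty. Then $\phi^{n+m}$ has a full random horseshoe with $k$ symbols, which is strong if $O=\Omega$.*

Use the first-point rule in $M^k$, imposing no condition outside $O$. It gives $g_1,\dots,g_k\in X$ such that $d_n^\omega(g_j(\omega),g_{j'}(\omega))>r$ for $\omega\in O$ and $j\ne j'$. Apply Lemma 3 with $\varepsilon=r/3$ and all $n_j=n$. Then $T^N\Psi=\Psi\sigma$, where $N=n+m$.

Suppose that $a_l\ne b_l$ and $\omega\in O$. The values at $\omega$ of
$$T^{lN}\Psi(a)=\Psi(\sigma^la)\quad\text{and}\quad T^{lN}\Psi(b)=\Psi(\sigma^lb)$$
are within $r/3$ of $g_{a_l}(\omega)$ and $g_{b_l}(\omega)$ respectively, in the metric $d_n^\omega$. So they are more than $r/3$ apart in that metric. Since $d^\omega_n\le L^nd$,
$$\inf_{\omega\in O}d\big((T^{lN}\Psi(a))(\omega),(T^{lN}\Psi(b))(\omega)\big)\ge\frac r{3L^n}>\Delta:=\frac r{4L^n}.\tag{2}$$
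This is the required separation. It also shows that $\Psi$ is injective. As $\Sigma_k$ is compact, $\Psi$ is an embedding.

**Step 2. The entropies are positive and finite.** Since $r<\operatorname{diam}M$, we have $s_1\ge2$ everywhere. Step 1 gives a strong horseshoe with $k=2$ and $N=m+1$. Choose one sequence $a$ for each word $a_0\dots a_{t-1}$. By (2), the points $\Psi(a)(\omega)$ show that $s_{tN}(\omega,\Delta)\ge2^t$ for every $\omega$. Hence $\underline h\ge(\log2)/N>0$.

The bound $d^\omega_n\le L^nd$ gives $s_n(\omega,\varepsilon)=O_\varepsilon(L^{n\dim M})$. Hence $\overline h<\infty$.

**Step 3. One scale suffices.** Partition $M$ into $q$ sets of diameter at most $\varepsilon/C$. Sort the points $x$ of an $\varepsilon$-separated set for $d^\omega_n$ into $q^2$ classes, according to the cells containing $x$ and $f^{n-1}_\omega x$. By Lemma 1(i), two points of one class with $d^\omega_n\le r$ would have $d^\omega_n\le\varepsilon$. So each class is $r$-separated. With $K_\varepsilon=q^2$, we obtain
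$$s_n(\omega,\varepsilon)\le K_\varepsilon\, s_n(\omega),\qquad\text{and hence}\qquad h(\omega)=\limsup_{n\to\infty}\frac1n\log s_n(\omega).\tag{3}$$

**Step 4. Part (b).** Let $0<c<\overline h$. By (3), there are $\omega$ and $n$ with $k:=s_n(\omega)>e^{c(n+m)}$. Step 1 gives a horseshoe with $\frac1N\log k>c$. Taking $c$ close to $\overline h$ proves (b).

**Step 5. Part (a).** With $K=K_{r/3}$, we claim that
$$K\,s_{n+m+n'}(\omega)\ge s_n(\omega)\,s_{n'}(\theta^{n+m}\omega)\qquad(n,n'\ge1).\tag{4}$$
Take $r$-separated sets $P$ and $P'$ realizing the two factors on the right. For $(x,y)\in P\times P'$, apply Lemma 3 to the constant maps $g_1=x$ and $g_2=y$, with lengths $n$ and $n'$. Choose $a$ with $a_0=1$ and $a_1=2$. Then $z=\Psi(a)(\omega)$ satisfies
$$d^\omega_n(z,x)\le r/3,\qquad d_{n'}^{\theta^{n+m}\omega}(f^{n+m}_\omega z,y)\le r/3.$$
Different pairs $(x,y)$ give points more than $r/3$ apart for $d^\omega_{n+m+n'}$. So (4) follows from (3).

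Let $0<c<\underline h$. By (3), the open sets $\{\omega:s_n(\omega)\ge Ke^{c(n+m)}\}$, $n\ge1$, cover $\Omega$. By compactness, there is $R$ such that those with $n\le R$ already cover. We prove by induction on $t\ge1$ that
$$s_t(\omega)\ge e^{c(t-R-m)}\qquad\text{for all }\omega.\tag{5}$$
This is trivial for $t\le R+m$. For larger $t$, choose $n\le R$ with $s_n(\omega)\ge Ke^{c(n+m)}$, and write $t=n+m+n'$. By (4) and the induction hypothesis,
$$s_t(\omega)\ge e^{c(n+m)}e^{c(n'-R-m)}=e^{c(t-R-m)}.$$

For large $t$, Step 1 now gives a strong horseshoe with $k=\min_\omega s_t(\omega)$ and $N=t+m$. By (5),
$$\frac1N\log k\ge c\,\frac{t-R-m}{t+m}.$$
Taking $c$ close to $\underline h$, and then $t$ large, proves (a). ∎

## 5. Periodic measures: proof of (C)

Let $\mu$ be an invariant probability with marginal $\mathbb P$. We first show that every vector $G:M\times\Omega\to\mathbb R^q$ of test functions satisfies
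$$\int G\,d\mu\in\overline{\operatorname{conv}}\ \tilde G(X).\tag{6}$$
Let $\ell$ be a linear functional on $\mathbb R^q$, and let $\eta>0$. The function $\beta(\omega)=\max_x\ell(G(x,\omega))$ is Borel, being a supremum over a countable dense set. The first-point rule gives $g\in X$ with $\ell(G(g(\omega),\omega))>\beta(\omega)-\eta$ for all $\omega$. Therefore
$$\ell\Big(\int G\,d\mu\Big)\le\int\beta\,d\mathbb P\le\ell(\tilde G(g))+\eta.$$
So no hyperplane strictly separates $\int G\,d\mu$ from the closed convex hull of $\tilde G(X)$. This proves (6).

Now fix a finite vector $H$ of test functions and $\eta>0$. It suffices to find a random periodic measure $\nu$ with $|\int H\,d\nu-\int H\,d\mu|\le3\eta$.

The map $\tilde H$ is bounded on $X$. It is also uniformly continuous, by dominated convergence applied to the moduli of continuity of $H(\cdot,\omega)$. Choose $\varepsilon>0$ such that $d_\infty(g,g')\le\varepsilon$ implies $|\tilde H(g)-\tilde H(g')|\le\eta$. Put $m=m(\varepsilon)$, and choose $N>m$ with $2m\sup|\tilde H|\le\eta N$.

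Apply (6) to $G=\frac1N\sum_{i=0}^{N-1}H\circ\phi^i$. Invariance gives $\int G\,d\mu=\int H\,d\mu$. Using rational convex combinations, and repeating points as needed, we obtain $g_1,\dots,g_k\in X$ with
$$\Big|\int H\,d\mu-\frac1{kN}\sum_{j=1}^k\sum_{i=0}^{N-1}\tilde H(T^ig_j)\Big|\le\eta.$$

Apply Lemma 3 with all $n_j=N-m$. Let $a$ be the $k$-periodic sequence with $(a_0,\dots,a_{k-1})=(1,\dots,k)$, and put $p=\Psi(a)$. Then $T^{kN}p=p$, and the random periodic measure $\nu$ of $p$ satisfies
$$\int H\,d\nu=\frac1{kN}\sum_{j=1}^k\sum_{i=0}^{N-1}\tilde H(T^{(j-1)N+i}p).$$
Compare the two double sums. Corresponding terms with $i<N-m$ differ by at most $\eta$. The remaining terms change the average by at most $2m\sup|\tilde H|/N\le\eta$. The total error is at most $3\eta$. ∎

## 6. The Livšic theorem: proof of (D)

Put $B=\int\|\Phi(\cdot,\omega)\|_{C^{0,\alpha}}\,d\mathbb P$. Then
$$|\tilde\Phi|\le B,\qquad |\tilde\Phi(g)-\tilde\Phi(g')|\le B\,d_\infty(g,g')^\alpha.$$
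Write $S_n(g)=\sum_{i=0}^{n-1}\tilde\Phi(T^ig)$. The hypothesis says that $S_n(p)=0$ whenever $T^np=p$.

**Step 1. An almost closed loop has a small sum.** Let $B'=4BC^{2\alpha}/(1-\lambda^\alpha)$. We claim that, for $0<\delta\le\delta_0$ and $n,l\ge1$,
$$d_\infty(T^ng,u)\le\delta\ \text{ and }\ d_\infty(T^lu,g)\le\delta\quad\Longrightarrow\quad|S_n(g)+S_l(u)|\le B'\delta^\alpha.\tag{7}$$
Repeat the block $(g,\dots,T^{n-1}g,u,\dots,T^{l-1}u)$ periodically. This $\delta$-pseudo-orbit has a shadow $p=T^{n+l}p$. By Lemma 1(i),
$$d_\infty(T^ip,T^ig)\le C^2\delta\,\lambda^{\min(i,n-1-i)}\qquad(0\le i<n).$$
Summing two geometric series gives $|S_n(g)-S_n(p)|\le B'\delta^\alpha/2$. In the same way, $|S_l(u)-S_l(T^np)|\le B'\delta^\alpha/2$. Since $S_n(p)+S_l(T^np)=0$, (7) follows.

**Step 2. A sum depends only on its endpoints.** Give $X^2$ the maximum metric. By Lemma 2, the set
$$E=\{(g,T^ng):g\in X,\ n\ge1\}$$
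is dense in $X^2$.

Suppose that $(g,T^ng)$ and $(g',T^{n'}g')$ are at distance $<\delta\le\delta_0$. We close both segments by the same return segment. By density, there is $(u,T^lu)\in E$ within $\delta$ of both $(T^ng,g)$ and $(T^{n'}g',g')$. Applying (7) twice and subtracting gives
$$|S_n(g)-S_{n'}(g')|\le2B'\delta^\alpha.\tag{8}$$
If the two pairs coincide, we may let $\delta\to0$. Hence
$$V(g,T^ng):=S_n(g)$$
is well defined on $E$. By (8) it is uniformly continuous, so it extends continuously to $X^2$. The extension satisfies the $\alpha$-Hölder inequality with constant $2B'$ at distances less than $\delta_0$.

By Lemma 2, there is a single $m$ such that every point of $X^2$ lies within $\delta_0/2$ of a pair $(u,T^mu)$. At such a pair, $|V|\le mB$. So $V$ is bounded, and therefore $\alpha$-Hölder at all distances.

**Step 3. Conclusion.** The identity
$$V(g,Tg')=V(g,g')+\tilde\Phi(g')$$
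holds for $(g,g')\in E$, because $S_{n+1}(g)=S_n(g)+\tilde\Phi(T^ng)$. By continuity it holds on all of $X^2$. Fix any $g_0\in X$. Then $U=V(g_0,\cdot)$ is an $\alpha$-Hölder solution of $\tilde\Phi=U\circ T-U$.

If $U'$ is any continuous solution, telescoping gives $U'(g')-U'(g)=V(g,g')$ on $E$, and hence on $X^2$. Setting $g=g_0$ yields $U'=U+U'(g_0)$. ∎

## References

1. W. Huang, Z. Lian, K. Lu, *Ergodic theory of random Anosov systems mixing on fibers*, arXiv:1612.08394.
2. W. Huang, Z. Lian, K. Lu, *Dynamical complexity of Anosov systems driven by a quasi-periodic force*, Sci. China Math. 68 (2025).
3. N. Liu, X. Liu, *On the variational principle for a class of skew product transformations*, arXiv:2406.16883.
4. X. Liu, X. Zhou, X. Zhou, *Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property*, arXiv:2611.10350.
5. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
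6. R. Bowen, *Periodic points and measures for Axiom A diffeomorphisms*, Trans. Amer. Math. Soc. 154 (1971), 377–397.
7. K. Sigmund, *Generic properties of invariant measures for Axiom A diffeomorphisms*, Invent. Math. 11 (1970), 99–109.
8. Y. Coudène, B. Schapira, *Generic measures for hyperbolic flows on non compact spaces*, arXiv:0707.2515.
9. A. N. Livšic, *Certain properties of the homology of Y-systems*, Mat. Zametki 10 (1971), 555–564.
10. G. Contreras, A. O. Lopes, Ph. Thieullen, *Lyapunov minimizing measures for expanding maps of the circle*, Ergodic Theory Dynam. Systems 21 (2001), 1379–1409.
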